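\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{pb}{Problem}[section]

\begin{document}
\pagestyle{plain}
\title{Every nice graph is universally 3-edge-weightable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every three-element set $Q\subset\mathbb R$, the edges of every graph without an isolated edge can be weighted from $Q$ so that adjacent vertices receive different sums. This confirms a conjecture of Deng and Qiu, which was known for regular graphs, for bipartite graphs, and for $Q=\{1,2,3\}$. The result remains true when an arbitrary real weight is prescribed at each vertex.
\end{abstract}

\maketitle

\section{Introduction}

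Graphs in this paper are finite and simple, and undefined terms follow \cite{Bondy}. A graph with no component isomorphic to $K_2$ is called \emph{nice}. A \emph{$Q$-edge weighting} of $G=(V,E)$ is a map $w:E\to Q$, where $Q\subset\mathbb R$. Given prescribed vertex weights $h:V\to\mathbb R$, the \emph{sum} at a vertex $v$ is
\[
s(v)=h(v)+\sum_{e\ni v}w(e).
\]
When $h$ is not mentioned, it is zero. A \emph{conflict} is an edge whose endpoints have equal sums, and a weighting without conflicts is \emph{proper}.

Karo\'nski, {\L}uczak and Thomason \cite{KLT} conjectured that the weights $1,2,3$ suffice for a proper weighting of any nice graph. Kalkowski, Karo\'nski and Pfender \cite{KKP} showed that $1,\dots,5$ suffice, and Keusch \cite{Keusch} proved the conjecture. Bartnicki, Grytczuk and Niwczyk \cite{BGN} conjectured that each edge may even be given its own list of three real weights. Wong and Zhu \cite{WZ} conjectured that this holds for every $h$, a property called \emph{$(1,3)$-choosability}. Both conjectures are open. Building on work of Cao \cite{Cao}, Zhu \cite{Zhu} proved that lists of size five suffice.

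Between the 1-2-3 theorem and the list conjectures lies the case of one arbitrary list shared by all edges. Following Deng \cite{Deng}, call a graph \emph{universally $3$-edge-weightable} if it has a proper $Q$-edge weighting whenever $|Q|=3$. In their paper proving the 1-2 conjecture, Deng and Qiu \cite{DQ} conjectured that all nice graphs have this property. Deng \cite{Deng} proved it for regular graphs and restated the general question as Problem~1.1. Madarasi and Szeidemann \cite{MS} recently proved it for bipartite graphs, even with multiple edges. We prove the conjecture in full, and with prescribed vertex weights.

\begin{thm}\label{main}
Let $G=(V,E)$ be a nice graph, let $h:V\to\mathbb R$, and let $Q$ be a set of three real numbers. Then $G$ has a $Q$-edge weighting that is proper with respect to $h$.
\end{thm}

\begin{corollary}\label{cor}
Every nice graph is universally $3$-edge-weightable. More generally, the $(1,3)$-choosability conjecture holds for all list assignments in which the edge lists are translates of one set.
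\end{corollary}

\begin{proof}
For the first statement take $h=0$. If each edge $e$ has the list $a_e+Q$, add $\sum_{e\ni v}a_e$ to $h(v)$ and apply Theorem~\ref{main}.
\end{proof}

The number three cannot be lowered, since the edges of a triangle need distinct weights. The proof does not use the 1-2-3 theorem. The choice $Q=\{0,\log2,\log3\}$ also recovers its multiplicative analogue, due to Bensmail, Hocquard, Lajou and Sopena \cite{BHLS}.

The proof splits the vertices into two classes, whose sums are to have opposite parities. Conflicts in one class are removed by a total weighting, in which edges to the other class serve as vertex weights. This plan is due to Keusch \cite{Keusch}, whose second class is independent. Our total weighting comes from the method of maximum weight independent sets of Deng and Qiu \cite{DQreg,DQ}. We extend it to half-integral prescribed weights, which also allows one vertex in each component to do without a vertex weight. When $Q$ is not an arithmetic progression, the second class is an induced forest, and most of the work concerns its components of even order. One parity obstruction remains when $|V|$ is even. We remove it by giving a vertex of an end block a smaller sum than its neighbors, an idea used for bipartite graphs in \cite{TWZ,MS}.

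Section~2 contains the proof of Theorem~\ref{main}.

\section{Proof of Theorem \ref{main}}

We write $|K|$ for the order of a graph $K$. While a weighting is being built, the \emph{current sum} of a vertex counts only the edges already weighted. We often absorb weights that have been fixed into $h$.

\subsection{Lemmas and reductions}

The first lemma is standard, and is proved by working from the leaves inward.

\begin{lemma}\label{join}
Every vertex set of even size in a tree is the set of odd-degree vertices of a spanning subgraph.
\end{lemma}

\begin{lemma}\label{star}
A star with $k$ edges and arbitrary prescribed vertex weights has a proper weighting from given edge lists if $k\ge2$ and all lists have size $2$, or if $k\geq3$ and the lists have sizes $3,1,2,\dots,2$.
\end{lemma}

\begin{proof}
We need a point at which a polynomial $\prod_{i=1}^k(\sum_{j\ne i}w_j-\Delta_i)$ is nonzero, where the $\Delta_i$ are constants. By the Combinatorial Nullstellensatz \cite{Alon}, it suffices to find a monomial of top degree with nonzero coefficient in which each exponent is less than the size of the corresponding list. There is no cancellation in top degree. The monomial $w_1\cdots w_k$ occurs when $k\ge2$, and $w_1^2w_3\cdots w_k$ occurs when $k\ge3$.
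\end{proof}

For even-valued $h$, the next lemma is essentially the theorem of Deng and Qiu \cite{DQ}, and we adapt their argument.

\begin{lemma}\label{sweep}
For every graph $H$ and every $h:V(H)\to\mathbb Z$, there are a $\{0,1,2\}$-edge weighting and a proper vertex coloring $f$ by odd integers such that
\[
f(v)\ge h(v)\quad\text{and}\quad |s(v)-f(v)|\le1\qquad\text{for all }v.
\]
If $h$ is odd on at most one vertex, then all edge weights can be taken even.
\end{lemma}

\begin{proof}
Go through the even integers $i$ in increasing order. Let $V_i$ be the set of uncolored vertices with $h(v)<i$. Choose an independent set $I_i\subseteq V_i$ maximizing $\sum_{v\in I_i}(i-h(v))$, and put $f=i-1$ on $I_i$. This eventually colors every vertex, and $f\ge h$.

Start with all weights $0$. The \emph{deficit} of $u$ is $D(u)=f(u)-1-s(u)$, and $u$ is \emph{hungry} if $D(u)>0$. We go through the even $i$ in decreasing order and only increase weights. Before step $i$ the following will hold:
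\begin{itemize}
\item $s\le f+1$, and all edges meeting $\bigcup_{j\le i}I_j$ have weight $0$;
\item if $u\in I_j$ is hungry, then for each even $l$ with $i<l<j$, the edges from $u$ to $I_l$ have total weight at least $2$.
\end{itemize}

In step $i$, as long as an edge of weight less than $2$ joins two hungry vertices of $\bigcup_{j>i}I_j$, raise its weight to $2$. This preserves $s\le f+1$. Let $U$ be the set of vertices of $\bigcup_{j>i}I_j$ that remain hungry. For $u\in U\cap I_j$, let $d^+(u)$ count its neighbors in $U$ of larger color. Then $s(u)\ge h(u)+(j-i-2)+2d^+(u)$, that is,
\begin{equation}\label{deficit}
D(u)+2d^+(u)\le i-h(u).
\end{equation}
In particular $U\subseteq V_i$.

Give $u\in U$ the demand $\min\{D(u),2\}$, and give $x\in I_i$ the capacity $i-h(x)$. For $U'\subseteq U$, form an independent set $Z\subseteq U'$ by repeatedly selecting a vertex of least color and deleting it and its neighbors. By \eqref{deficit}, the demand of $U'$ is at most $\sum_{u\in Z}(i-h(u))$. This is at most the capacity of $N(Z)\cap I_i$, since otherwise $(I_i\setminus N(Z))\cup Z$ would contradict the choice of $I_i$. By Hall's theorem, the edges between $U$ and $I_i$ can be given nonnegative integer weights that meet every demand exactly and exceed no capacity. These weights are at most $2$, and both invariants are maintained. Once $i\le\min h$, inequality \eqref{deficit} shows that no vertex is hungry, as required.

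Finally, suppose that $h$ is odd on at most one vertex and that all weights so far are even. At most one of the demands and capacities is then odd. Rounding an odd demand up, or an odd capacity down, preserves Hall's inequalities. We may therefore halve all demands and capacities, apply Hall's theorem, and double the resulting weights.
\end{proof}

In the next two lemmas, $\delta$ is a positive integer and $h$ is integer-valued.

\begin{lemma}\label{total}
Let $S$ contain at most one vertex from each component of a graph $H$. There are a $\{0,\delta\}$-edge weighting and a map $\eta:V(H)\to\{0,\delta\}$, vanishing on $S$, such that $s+\eta$ is a proper coloring and $s(v)+\eta(v)\ge h(v)+\delta$ for all $v\notin S$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{sweep} to each component, with prescribed weights $2\lfloor h/\delta\rfloor+1$ on $S$ and $2\lfloor h/\delta\rfloor+2$ elsewhere. It gives even edge weights $w'$ and a proper coloring $f$ with
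\[
\frac{f(v)-1}2=\Big\lfloor\frac{h(v)}\delta\Big\rfloor+\sum_{e\ni v}\frac{w'(e)}2+\eta'(v),\qquad \eta'(v)\in\{0,1\}.
\]
Here $\eta'=0$ on $S$, and outside $S$ the left side is at least $\lfloor h(v)/\delta\rfloor+1$. Take $w=\delta w'/2$ and $\eta=\delta\eta'$.
\end{proof}

Call an edge $uv$ \emph{separated} if $s(u)\not\equiv s(v)\pmod{2\delta}$. The following is a form of the usual parity argument for bipartite graphs; compare \cite{TWZ,MS}.

\begin{lemma}\label{tree}
Let $x$ be a vertex of a tree $K$. For each $j\in\{0,1\}$ there are $\omega_j\in\{0,\delta\}$ and a $\{0,\delta\}$-edge weighting such that, after $\omega_j$ is added to $s(x)$, all edges are separated and $\lfloor s(x)/\delta\rfloor\equiv j\pmod2$. Moreover, $\omega_0=\omega_1$ if and only if $|K|$ is even. In particular, a tree of odd order has a $\{0,\delta\}$-edge weighting with all edges separated.
\end{lemma}

\begin{proof}
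Require the parity of $\lfloor s/\delta\rfloor$ to be the proper $2$-coloring of $K$ that gives $x$ color $j$. By Lemma~\ref{join}, this is possible for exactly one value of $\omega_j$. Changing $j$ changes $|K|$ of the required parities.
\end{proof}

\noindent\textbf{Reductions.}
We now begin the proof of Theorem~\ref{main}. Take a $\mathbb Q$-linear map from the span of $Q\cup h(V)$ to $\mathbb Q$ that is injective on $Q$. Sums with different images are different, so we may assume that $Q$ and $h$ are rational. A translation of $Q$ can be absorbed into $h$, and $Q$ and $h$ can be multiplied by a common nonzero number. Hence we may assume that $Q$ consists of integers whose differences have greatest common divisor $1$. Replacing $h$ by $\lfloor h\rfloor$, we may assume that $h$ is integer-valued.

Exactly two elements of $Q$ have the same parity. After a translation, and the reflection $q\mapsto\delta-q$ if necessary,
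\[
Q=\{0,\delta,t\},\qquad \delta>0\text{ even},\quad t\text{ odd},\quad 2t\ge\delta.
\]
Fix $Q$, and let $(G,h)$ be a counterexample of least order $n$. Then $G$ is connected and $n\ge3$. By Lemma~\ref{star}, $G$ is not a star. Moreover,
\begin{equation}\label{pendant}
\text{no vertex of degree $1$ has a neighbor of degree $2$.}
\end{equation}
Indeed, suppose that $z$ has degree $1$ and $N(x)=\{z,x'\}$. Choose $w(xx')\ne h(z)-h(x)$, weight $G-z-x$ by minimality, and choose $w(zx)$ so that $s(x)\ne s(x')$. This works unless $G-z-x=K_2$, in which case $G$ is a path with three edges. Its outer edges then forbid at most two weights on the middle edge, and one outer edge can be used to prevent a conflict on the middle edge.

For a partition $(X,Y)$ of the vertices of a graph and $\pi\in\{0,1\}$, we shall want sums of parity $\pi$ on $X$ and of the other parity on $Y$. The necessary condition for this is
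\begin{equation}\label{parity}
\sum_{v}h(v)\equiv\pi|X|+(\pi+1)|Y|\pmod2.
\end{equation}
If the graph has odd order, \eqref{parity} holds for exactly one $\pi$. If it has even order, \eqref{parity} does not depend on $\pi$.

\subsection{Arithmetic progressions}

Suppose that $2t=\delta$. After a translation, $Q=\{-1,0,1\}$. Write $H[X,Y]$ for the spanning subgraph of $H$ formed by the edges between $X$ and $Y$. The next lemma follows Keusch's construction \cite{Keusch}, with Lemma~\ref{sweep} replacing his flow argument.

\begin{lemma}\label{ap}
Let $(X,Y)$ be a partition of $V(H)$ such that $X\ne\emptyset$, the graph $H[X,Y]$ is connected, and \eqref{parity} holds. Then $H$ has a $\{-1,0,1\}$-edge weighting, zero inside $X$, such that the sums of parity $\pi$ occur exactly on $X$ and $H[Y]$ has no conflict. Moreover, the edges from each $u\in Y$ to $X$ have total weight in $\{-1,0,1\}$.
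\end{lemma}

\begin{proof}
Apply Lemma~\ref{sweep} to $H[Y]$ with prescribed weights $h-d_{H[Y]}-\pi$, and subtract $1$ from every edge weight. Each $u\in Y$ now needs a further amount $\alpha(u)\in\{-1,0,1\}$ to reach the sum $f(u)+\pi$. By \eqref{parity} and Lemma~\ref{join}, there is a set $J$ of edges of $H[X,Y]$ such that odd weights on $J$, and zero on the remaining edges, give all sums the required parities. Then $d_J(u)\equiv\alpha(u)\pmod 2$ for $u\in Y$, so the edges of $J$ at $u$ can be given weights $\pm1$ with total $\alpha(u)$.
\end{proof}

Order $V$ so that every vertex but the first has an earlier neighbor. Put a vertex in $X$ if it has no earlier neighbor in $X$, and in $Y$ otherwise. Then $X$ is independent and $C=G[X,Y]$ is connected. By Lemma~\ref{ap}, condition \eqref{parity} fails for both values of $\pi$. Thus $n$ is even, and moving an odd number of vertices between the classes makes \eqref{parity} hold for both values of $\pi$. We shall use the following observation.

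\begin{itemize}
\item[$(*)$] Suppose that after such a move, the edges inside $X$ form a star with at least two edges, and $G[X,Y]$ is connected apart from at most one isolated vertex $x_0\in X$. Then $G$ has a proper weighting.
\end{itemize}
To see this, give the star edges weight $1$. If $x_0$ exists, let $\pi$ be the parity of its sum and delete it. Apply Lemma~\ref{ap}, and then reweight the star from $\{-1,1\}$ by Lemma~\ref{star}. The last step changes no parity.

If some $u\in Y$ has $d_C(u)\ge2$ and is not a cut vertex of $C$, move it to $X$ and apply $(*)$. Otherwise every end block of $C$ is a single edge. An end of a longest path in the block tree of $C$ then gives a vertex $x$, with a nonempty set $D$ of leaf neighbors in $C$, such that $C-x-D$ is connected or empty.

\smallskip
\emph{Case 1: $x\in Y$.} The vertices of $D$ have degree $1$ in $G$. Note that no vertex of $G$ has two neighbors of degree $1$. Otherwise delete these two and use minimality, which applies since $G$ is not a star. Then give their edges weights $j$ and $-j$; at most two values of $j$ cause a conflict.

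Hence $D=\{y\}$, and $x$ has another neighbor in $X$. If $x$ has a neighbor in $Y$, move $x$ to $X$ and apply $(*)$ with $x_0=y$. Otherwise $N(x)\subseteq X$, and $d_G(x)\ge3$ by \eqref{pendant}. Give weight $1$ to the edges at $x$ other than $xy$, and change one of them to $0$ if this is needed for \eqref{parity} to hold in $G-x-y$. Apply Lemma~\ref{ap} to $G-x-y$. Finally, reweight the star at $x$ by Lemma~\ref{star}, with the list $Q$ on $xy$, the list $\{0\}$ on the changed edge, and $\{-1,1\}$ on the others.

\smallskip
\emph{Case 2: $x\in X$, and $G[D]$ has an edge $uu'$.} Move $u$ to $X$ and apply Lemma~\ref{ap}. Only $ux$ can be a conflict. Since $w(u'u)+w(u'x)\in\{-1,0,1\}$, we can raise one of these two weights by $1$ and reduce the other by $1$. This removes the conflict, and setting $w(ux)=1$ restores the parities.

\smallskip
\emph{Case 3: $x\in X$, and $D$ is independent.} As $G$ is not a star, $x$ has a neighbor in $Y\setminus D$. So does every vertex of $D$, except possibly one of degree $1$. If $|D|$ is even, move $x$ to $Y$ and $D$ to $X$. Then $X$ is still independent and $G[X,Y]$ is connected, so Lemma~\ref{ap} applies. If $|D|\ge3$ is odd, move $D$ to $X$ and apply $(*)$.

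If $D=\{u\}$, then by \eqref{pendant} at least two edges leave $\{u,x\}$, and all of them go to $Y\setminus D$. Put $w(ux)=0$. By weighting the leaving edges we can give $s(u)-s(x)$ at least five consecutive values, so we can make it even and nonzero. Let $\pi$ be the parity of $s(x)$, and apply Lemma~\ref{ap} to $G-u-x$.

\smallskip
In each case $G$ has a proper weighting, a contradiction.

\subsection{All other weight sets}

From now on $2t>\delta$. Put
\[
\mu=\min\{\delta,t\},\qquad \varepsilon=\delta-\mu,\qquad\text{so that}\qquad 0\le2\varepsilon<\delta<2\mu.
\]
Every nonzero edge weight is at least $\mu$.

\medskip
\noindent\textbf{Flexible stars.}
Consider a star with center $p$ and leaves $v_1,\dots,v_k$, whose edges are not yet weighted. Let $\Delta_i$ be the current sum of $v_i$ minus that of $p$. If each $pv_i$ receives weight $w_i$, and a further amount $\omega\in\{0,\delta\}$ is added at $p$, then
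\begin{equation}\label{conflict}
pv_i\text{ is a conflict}\iff \omega+\sum_{j\ne i}w_j=\Delta_i.
\end{equation}
A \emph{solution for $\omega$} is a choice of the $w_i\in\{0,\delta\}$ without conflicts. For odd $k$, the star is \emph{flexible} if it has a solution for each $\omega$. For even $k$, it is \emph{flexible} if, for some $\omega$, it has two solutions whose values of $s(p)$ differ modulo $2\delta$.

An \emph{end} of a tree is a star formed by a non-leaf vertex $p$ that has exactly one non-leaf neighbor, together with all leaves adjacent to $p$. A tree that is not a star has two disjoint ends.

\begin{lemma}\label{ends}
\leavevmode
\begin{itemize}
\item[(i)] A star with $k\ge2$ is flexible, unless $k=2$ and $\Delta_1=\Delta_2=\delta$.
\item[(ii)] A tree of even order with a flexible end has a proper weighting in which every edge outside that end is separated and has weight $0$ or $\delta$.
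\end{itemize}
\end{lemma}

\begin{proof}
(i) For odd $k$ use Lemma~\ref{star}. Let $k$ be even and fix $i$. Apply Lemma~\ref{tree} to the star with $v_i$ deleted, taking $x=p$. We obtain $\omega_0=\omega_1$ and two weightings. They differ on every edge, so their total weights are $M$ and $(k-1)\delta-M$ for some $M$. Given $\omega$, choose $w_i$ with $\omega+w_i\equiv\omega_0\pmod{2\delta}$. Both weightings then extend to solutions, unless $\Delta_i-\omega\in\{M,(k-1)\delta-M\}$. If this happens for both values of $\omega$, then $\Delta_i=k\delta/2$.

It remains to consider $k\ge4$ with $\Delta_i=k\delta/2$ for all $i$. Take $\omega=0$, and give weight $\delta$ either to no edge or to exactly one.

(ii) Let $p$ be the center of the end, let $p'$ be its non-leaf neighbor, and let $K'$ be the tree left after deleting the end. The weight of $pp'$ plays the role of $\omega$. If $k$ is odd, then $|K'|$ is even. Take $\omega=\omega_0=\omega_1$ from Lemma~\ref{tree} for $K'$ and $p'$. Choose a solution for $\omega$, and then choose $j$ so that $pp'$ is separated. If $k$ is even, then $|K'|$ is odd. Take $\omega$ from the definition of flexibility and weight $K'$ by Lemma~\ref{tree}. One of the two solutions separates $pp'$.
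\end{proof}

\noindent\textbf{Partition.}
Let $H$ be a connected graph with a root $r$. We place its vertices one at a time into sets $X$, $W$ and $S$, and write $Y=W\cup S$. First put $r$ in $X$. Then apply the following rules to unplaced vertices.
\begin{itemize}
\item[(R1)] A vertex with two neighbors in the same component of $H[X]$ may be put in $W$. Two edges joining it to that component are its \emph{own edges}.
\item[(R2)] A vertex that has a neighbor in $Y$, and to which (R1) does not apply, may be put in $X$. One edge joining it to $Y$ is its \emph{parent edge}.
\item[(R3)] If (R1) and (R2) apply to no vertex, a vertex with a neighbor in $X$ may be put in $S$. It is called a \emph{seed}, and one edge joining it to $X$ is its \emph{parent edge}.
\end{itemize}
Since $H$ is connected, every vertex is eventually placed. The graph $H[X]$ is a forest. Just before a seed is placed, no unplaced vertex has a neighbor in $Y$. Hence each component of $H[Y]$ contains at most one seed.

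\subsection*{Phase 1: The edges meeting $Y$}

Ends with one or two edges need not be flexible, so we prepare them in advance. A \emph{marking} selects, in each component of $H[X]$, at most one star with one or two edges and a specified center. Its vertices are \emph{marked}. A marked star with one edge may be declared \emph{closed}.

For a marked star we allow more general solutions. Its edges may take any weights in $Q$, and the weights of two edges joining a vertex of $W$ to the star may be interchanged. We require that all sums in the star have parity $\pi$. Such a solution changes no sum outside the star, so Lemma~\ref{ends}(ii) remains valid.

\begin{lemma}\label{key}
Suppose that the partition of $H$ satisfies \eqref{parity}, and fix a marking and a number $\sigma$. The edges meeting $Y$ can be weighted so that the following hold.
\begin{itemize}
\item[(a)] The graph $H[Y]$ has no conflict, and no sum in $Y$ has parity $\pi$. The current sums of unmarked vertices of $X$ have parity $\pi$.
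\item[(b)] Every closed star has a solution for $\omega=0$, and all other marked stars are flexible.
\item[(c)] Every $u\in W$ has $s(u)\ge h(u)+\delta$. An edge from a seed to $x\in X$ has nonzero weight if $x$ is unmarked or is the center of a closed star.
\item[(d)] The solutions in {\rm(b)} can be chosen so that $s(x)\ge h(x)+\mu$ for all $x\in X\setminus\{r\}$, without counting $\omega$ or the other edges inside $X$. Moreover, such an $x$ has $s(x)\ge h(x)+2\mu$ in each of two situations:
\begin{itemize}
\item $x$ is the center of a closed star;
\item $r$ is unmarked, $x$ is adjacent to $r$ and has two common neighbors with it, and $x$ is not a leaf of a marked star.
\end{itemize}
\item[(e)] If $r$ is isolated in $H[X]$, then either $s(r)\ne\sigma$, or all edges at $r$ are parent edges of seeds and have weight $t$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: Roles of the edges.} We give every $u\in W$ a \emph{free edge} and a different \emph{parent edge}. If $u$ is adjacent to $r$, and $r$ is neither marked nor isolated in $H[X]$, the free edge is $ur$ and the parent edge is an own edge of $u$. Otherwise we use the two own edges, choosing the free edge to have an unmarked endpoint in $X$ if possible. When this is impossible, both own edges go to the same marked star, and we say that $u$ is \emph{tied} to it.

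An edge between $X$ and $Y$ is \emph{plain} unless it is a free edge or the parent edge of a tied vertex. Parent edges of vertices in $X$ are plain. The parent edges form a spanning tree $T$, which induces a tree on every initial segment of the placing order.

For a marked star, let $D$ be the part of $\Delta_1$ contributed by $h$ and the plain edges. Let $D^*$ be the value that $D$ would have if all plain edges had weight $t$.

\smallskip
\emph{Step 2: Parities.} In some marked stars we select a vertex.
\begin{itemize}
\item If $k=1$, select $v_1$ when the star is closed or $D^*\ne t$, and select $p$ otherwise.
\item If $k=2$, no vertex is tied to the star, and $D^*$ is even, select $v_1$.
\end{itemize}
Process these stars in the order in which the later of $p,v_1$ was placed. Add $pv_1$ to $T$, and delete the other edge of the resulting cycle at the selected vertex. Earlier exchanges took place within shorter initial segments. Hence the cycle lies in the initial segment ending at the later of $p,v_1$, and contains no vertex tied to this star. Edges added earlier lie in other components of $H[X]$. So the deleted edge is plain.

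By \eqref{parity} and Lemma~\ref{join}, the final tree $T$ has an edge set $J$ such that weight $t$ on $J$, and even weights elsewhere, give parity $\pi$ exactly on $X$. Give every non-free edge between $X$ and $Y$ weight $t$ if it lies in $J$, and weight $\delta$ otherwise. Each selected vertex now has a plain edge of weight $\delta$.

\smallskip
\emph{Step 3: Adjustments.} To \emph{lower} an edge is to change its weight from $\delta$ to $0$. If $r$ is isolated in $H[X]$, then all its edges are plain, and those in $T$ are parent edges of seeds. If in addition $s(r)=\sigma$, we lower an edge at $r$ when there is one to lower. This gives (e).

Now consider a marked star. Let $\alpha$ and $\beta$ be the numbers of plain edges of weight $\delta$ at $v_1$ and at $p$, respectively. At present
\[
D=D^*+(\alpha-\beta)(\delta-t).
\]
Lowering a plain edge at $v_1$ subtracts $\delta$ from $D$, and lowering one at $p$ adds $\delta$.

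\emph{Type A: $k=1$.} If the star is closed, lower at most one edge at $v_1$ to make $D\neq0$. Otherwise we arrange that $D\notin\{0,\delta/2,\delta\}$. This set contains no three-term progression with difference $\delta$, and its only pair with difference $\delta$ is $\{0,\delta\}$.
\begin{itemize}
\item If $\alpha\ge2$, or if $\alpha,\beta\ge1$, a three-term progression is available with at most one edge lowered at $p$.
\item If $(\alpha,\beta)=(1,0)$, then $v_1$ was selected. So $D-\delta=D^*-t\ne0$, and one of $D$ and $D-\delta$ is suitable.
\item If $\alpha=0$, then $p$ was selected, so $\beta\ge1$ and $D=t-\beta(\delta-t)$. If $D\ne0$, one of $D$ and $D+\delta$ is suitable. If $D=0$, then $\beta$ is odd, and $\beta\ne1$ because $2t\ne\delta$. We lower two of the $\beta\ge3$ edges at $p$.
\end{itemize}
In all cases, if $p$ has two plain edges, then it keeps a nonzero one.

\emph{Type B: $k=2$, with no tied vertex.} Here $\Delta_1=D$ is even by the choice of $J$, so $\alpha+\beta\equiv D^*\pmod2$. Together with Step 2, this gives $\alpha+\beta\ge1$.

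Suppose that $pv_1\notin J$. By Lemma~\ref{ends}(i), nothing needs to be done unless $\Delta_1=\Delta_2=\delta$. In that case lower one edge at $v_1$ and take $\omega=\delta$, or lower one edge at $p$ and take $\omega=0$. With $w_1=\delta$, both values of $w_2\in\{0,\delta\}$ give solutions, by \eqref{conflict}.

Suppose that $pv_1\in J$. Then $\alpha\ge1$ and $\alpha+\beta\ge2$. Put $w_1=t$. Both values of $w_2\in\{0,\delta\}$ give solutions provided that
\[
\Delta_2-\omega\ne t\qquad\text{and}\qquad\Delta_1-\omega\notin\{0,\delta\}.
\]
If $\alpha\ge2$, choose $\omega$ to meet the first condition, and lower edges at $v_1$ to meet the second. Otherwise $\beta\ge1$. The choice of $\omega$ and the option of lowering one edge at $p$ shift both left sides by any common amount in $\{-\delta,0,\delta\}$. At least two of these shifts meet the first condition. With the option of lowering one edge at $v_1$, they give at least three values of $\Delta_1-\omega$, and one of these meets the second condition. Thus stars of Type B are flexible.

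\emph{Type C: $k=2$, with a tied vertex.} Suppose that the parent edges of all vertices tied to the star have weight $\delta$. Suppose also that giving each of their free edges the weight of the corresponding parent edge would produce $\Delta_1=\Delta_2=\delta$. Then lower one of these parent edges, after which the same rule would produce a different pair $(\Delta_1,\Delta_2)$. Otherwise do nothing. However the free edges are now weighted from $\{0,\delta\}$, we can have $\Delta_1=\Delta_2=\delta$ only if some tied vertex has different weights on its two own edges.

\smallskip
\emph{Step 4: The class $Y$.} Absorb the weights chosen so far into $h$, and apply Lemma~\ref{total} to $H[Y]$ and $S$. Give the free edge of each $u\in W$ the weight $\eta(u)$. This gives (a) and (c).

\smallskip
\emph{Step 5: Solutions for Types A and C.} For a star of Type A, we have $\Delta_1=D+\Theta$, where $\Theta$ is the contribution of the tied vertices. Interchanging the two weights at every tied vertex gives $\Delta_1=D-\Theta$. By the choice of $D$, one of these two values is nonzero if the star is closed, and one lies outside $\{0,\delta\}$ otherwise. The current sums of $p$ and $v_1$ have equal parity in both arrangements, so some $w_1\in\{\delta,t\}$ gives both parity $\pi$. This provides the required solutions.

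For a star of Type C, by Lemma~\ref{ends}(i) we may assume that $\Delta_1=\Delta_2=\delta$. Let $u$ be a tied vertex whose own edges have different weights. If these weights are $0$ and $\delta$, interchanging them changes $(\Delta_1,\Delta_2)$, and Lemma~\ref{ends}(i) applies. So let them be $t$ and $q\in\{0,\delta\}$.

Let $\rho$ be the current sum of $p$. For each $\omega$, the choice $w_1=w_2=\omega$ is a solution with $s(p)-\rho-\omega\equiv0\pmod{2\delta}$. It suffices to find one solution, for some $\omega$, that violates this congruence. Interchange the two weights at $u$. Up to symmetry there are two possibilities.
\begin{itemize}
\item The own edges of $u$ go to $v_1$ and $p$. For some odd $\gamma$, the interchange adds $\gamma$ at $v_1$ and subtracts it at $p$. Now $\Delta_1=\delta+2\gamma$ and $\Delta_2=\delta+\gamma$. Put $w_1=t$, choose $w_2\in\{0,\delta\}$ so that $s(p)-\rho-\omega=t-\gamma+w_2$ is not divisible by $2\delta$, and put $\omega=\delta-w_2$. The edge $pv_1$ is not a conflict, as $\gamma\ne0$. A conflict on $pv_2$ would give $t-\gamma=w_2$, contrary to the choice of $w_2$.
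\item The own edges of $u$ go to $v_1$ and $v_2$. Now $\Delta_1$ and $\Delta_2$ are the numbers $\delta\pm(t-q)$. Put $w_1=w_2=t$ and $\omega=q$. There is no conflict, since $2q\ne\delta$ and $2t\ne\delta$. Also $s(p)-\rho-\omega=2t$ is not divisible by $2\delta$, since $t$ is odd and $\delta$ is even.
\end{itemize}
In both cases the edges of weight $t$ restore the parities. This proves (b).

For (d), every $x\in X\setminus\{r\}$ has a plain edge, namely its parent edge. If plain edges at a marked star were lowered, then they meet $v_1$ or $p$, and our solutions have $w_1\ne0$. So $x$ has a nonzero edge. The center of a closed star has two, as none of its edges was lowered. In the second situation of (d), the two common neighbors of $x$ and $r$ lie in $Y$, because $H[X]$ is a forest. Their edges to $x$ are plain by Step 1. Either no edge at $x$ was lowered, or $x$ is a center that keeps a nonzero plain edge and has $w_1\ne0$.
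\end{proof}

\subsection*{Phase 2: The forest and the last vertex}

A \emph{standard marking} is obtained as follows. Every $K_2$ component of $H[X]$ is marked and closed. In every component of even order that is not a star, choose an end, and mark it if it has at most two edges. The ends can be chosen to avoid any given vertex $x_0$. If the component of $x_0$ is $K_2$, we may instead make $x_0$ its center or its leaf, as we wish.

After Lemma~\ref{key} has been applied with a standard marking, each component of $H[X]$ can be weighted properly. Use Lemma~\ref{tree} for components of odd order, Lemma~\ref{key}(b) for $K_2$, Lemma~\ref{star} for the other stars, and Lemma~\ref{ends} for the rest. Outside the marked stars we use only the weights $0$ and $\delta$. So all sums in $X$ have parity $\pi$, and the weighting of $H$ is proper.

If $n$ is odd, we take $H=G$ and choose $\pi$ to satisfy \eqref{parity}, which gives a contradiction. Hence $n$ is even. We shall take $H=G-z$ for a suitable vertex $z$. Unless stated otherwise, the edges at $z$ get weight $0$, the value $\pi$ is the one satisfying \eqref{parity} in $H$, and $H[X]$ is marked and weighted as just described.

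\medskip
\noindent\textbf{Choice of $z$.}
If $G$ is $2$-connected, let $L=G$ and let $r$ be any vertex. Otherwise let $L$ be a block at an end of a longest path in the block tree, and let $r$ be its cut vertex. Put
\[
A=V(L)\setminus\{r\},\qquad B=A\cap N(r),\qquad m=\min\{h(x):x\in A\setminus B\},
\]
with $m=\infty$ if $A=B$. For every $z\in A$, the graph $G-z$ is connected and $N(z)\subseteq V(L)$. We always use $r$ as the root.

Call a vertex of $B$ \emph{thin} if it has at most two neighbors in $B$. In each component $P$ of $G[B]$ choose a vertex $z_P$ as follows. If $P$ has a thin vertex $x$ with $h(x)\le\min_Ph+\varepsilon$, let $z_P$ minimize $h$ among the thin vertices of $P$. Otherwise let $z_P$ minimize $h$ on $P$. For $x\in P$ we then have
\begin{equation}\label{low}
h(x)\ge h(z_P)-\varepsilon,\qquad\text{and}\quad h(x)\ge h(z_P)\ \text{ if $x$ is thin}.
\end{equation}
If $z_P$ is not thin, then moreover
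\begin{equation}\label{lower}
h(x)\ge h(z_P),\qquad\text{and}\quad h(x)>h(z_P)+\varepsilon\ \text{ if $x$ is thin}.
\end{equation}

\medskip
\emph{Case 1: $h(z_P)\ge m-\varepsilon$ for every $P$.}
Run the partition procedure on $G$ with one more rule: while $B$ has unplaced vertices, every new seed is some $z_P$, with parent edge $z_Pr$. This is possible because, whenever (R3) is used, each $P$ is either wholly placed or wholly unplaced. Indeed, an unplaced vertex of $P$ with a placed neighbor in $P$ has either a neighbor in $Y$ or two adjacent neighbors in $X$.

Let $z$ be the last vertex placed among those $x\in A\setminus B$ with $h(x)=m$. Keep the placements made before $z$, and finish the procedure in $H=G-z$ under the same rules. We have $s(z)=m$, and $z$ is not adjacent to $r$. It suffices to show that every neighbor of $z$ whose sum has the parity of $m$ has a sum greater than $m$.

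Suppose that $m\equiv\pi\pmod 2$. Choose the ends to avoid $r$, and make $r$ the leaf if its component is $K_2$. Let $x\in X$ be a neighbor of $z$. If $x\notin B$ or $x$ is thin, then $s(x)\ge m-\varepsilon+\mu>m$, by \eqref{low} and Lemma~\ref{key}(d). Otherwise one of the two situations in Lemma~\ref{key}(d) occurs, and $s(x)\ge m-2\varepsilon+2\mu>m$.

Suppose that $m\not\equiv\pi\pmod 2$. By Lemma~\ref{key}(c), a neighbor of $z$ in $W$ has sum at least $m-2\varepsilon+\delta>m$. It remains to consider the seeds $x$ adjacent to $z$ with $h(x)\le m$. We claim that their parent edges all end at one vertex $x_0\in X$. If these seeds all lie in $B$, take $x_0=r$. Otherwise one of them, say $x$, lies in $A\setminus B$, so $h(x)=m$ and $x$ was placed before $z$. By the condition in (R3), no seed was placed between $x$ and $z$, and no seed placed before $x$ is adjacent to $z$. Also, all of $B$ was placed before $x$. By the choice of $z$, the seed $x$ is therefore the only one to consider, and the claim follows.

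Choose the ends to avoid $x_0$, and make $x_0$ the center if its component is $K_2$. By Lemma~\ref{key}(c), each of these seeds has sum at least $m-\varepsilon+\mu>m$.

\medskip
\emph{Case 2: $h(z_P)<m-\varepsilon$ for some $P$.}
Let $z=z_P$. Adding a constant to $h$, we may assume that $h(z)=0$, so that $m>\varepsilon$. Partition $H=G-z$ as follows. If $z$ has neighbors in $B$, let one of them be the first seed. In (R3), use a parent edge at $r$ only when no other choice of seed and parent edge is available.

Suppose that $\pi=1$. Choose the ends to avoid $r$, and make $r$ the center if its component is $K_2$. Since $s(z)=0$, only neighbors of $z$ in $Y$ matter. Those outside $B$ have sum at least $m>0$. Those in $B$ have sum at least $-\varepsilon+\mu>0$, by \eqref{low} and Lemma~\ref{key}(c). So the weighting is proper.

Suppose that $\pi=0$. We shall keep $s(z)\in\{0,\delta\}$, so only neighbors $x\in X$ of $z$ matter. If $x\in A\setminus B$, then $s(x)\ge m+\mu>\delta$. If $z$ is not thin, then $r$ will be unmarked below, and \eqref{lower} and Lemma~\ref{key}(d) give $s(x)>\delta$ for $x\in B$ as well. If $z$ is thin, then by the choice of the first seed it has at most one neighbor in $B\cap X$. In that case denote this neighbor, when it exists, by $y$. By \eqref{low},
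\begin{equation}\label{y}
h(y)+\mu>0.
\end{equation}
Thus $zr$ and $zy$ are the only possible conflicts at $z$. Let $K$ be the component of $H[X]$ containing $r$. If $y$ exists, let $K_y$ be the component of $K-r$ containing it.

\smallskip
\emph{Subcase 2.1: $K=\{r\}$.} Then $y$ does not exist. If $z$ has a neighbor $x\ne r$, choose $\sigma=w(zx)\in\{0,\delta\}$ different from $h(r)+t\,d_H(r)$. Lemma~\ref{key}(e) gives $s(r)\ne\sigma=s(z)$.

Otherwise $z$ has degree $1$. By \eqref{pendant} and the choice of $L$, the vertex $r$ lies on a cycle or has another neighbor of degree $1$.

If $r$ lies on a cycle, then its two edges on that cycle are not both parent edges of seeds. For when the later of those two seeds was placed, the rest of the cycle would have contained an edge from a placed vertex other than $r$ to an unplaced vertex, and that edge would have been preferred. So Lemma~\ref{key}(e), with $\sigma=0$, gives $s(r)\ne s(z)$.

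If $r$ has another neighbor $z'$ of degree $1$, then $z'$ is a seed. In this situation choose $\pi$ afresh, with $\pi\not\equiv h(z')\pmod2$. Then choose $\sigma=w(zr)\in\{0,t\}$ so that \eqref{parity} holds in $H$. The edge $rz'$ receives an even weight, so Lemma~\ref{key}(e) again gives $s(r)\ne s(z)$.

\smallskip
\emph{Subcase 2.2: $|K|$ is odd, $y$ exists, and $K_y$ is a star with center $y$ and $k\ge0$ leaves.} Fix $w(ry)=\delta$ in advance, and let $K'=K-V(K_y)$. If $k=1$, then $|K'|$ is odd, and we mark $K_y$ without closing it. If $k\ne1$, mark $K'$ in the standard way. Apply Lemma~\ref{key} and weight $K'$ properly. This fixes $s(r)$, and \eqref{y} ensures $s(y)>\delta$.

We use $w(zy)$ as the amount $\omega$ added at $y$, so that $s(z)=\omega$. The star $K_y$ has a solution for each $\omega$, and $s(y)$ takes at least two values over all these solutions. For $k=0$ this is clear. For $k=1$, Step 5 gave a single weighting that is a solution for both values of $\omega$. For $k\ge2$ it follows from Lemmas~\ref{star} and~\ref{tree}. If $s(r)\le\delta$, take a solution with $\omega\ne s(r)$. If $s(r)>\delta$, take one with $s(y)\ne s(r)$. Then none of $ry$, $rz$, $zy$ is a conflict.

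\smallskip
\emph{Subcase 2.3: Neither of the above.} Let $K^+$ be the tree obtained from $K$ by adding the leaf $z$ at $r$, so that $|K^+|\ge3$. We weight $K^+$ properly in place of $K$, leaving $r$ unmarked.
\begin{itemize}
\item If $|K^+|$ is odd, use Lemma~\ref{tree}.
\item If $K^+$ is a star of even order, use Lemma~\ref{star}. Its center is $r$, and $y$ does not exist, since we are not in Subcase 2.2.
\item Otherwise choose an end of $K^+$ that avoids $r$, and hence $z$. If $y$ exists, take the end containing a vertex of $K_y$ farthest from $r$. This end avoids $y$, since we are not in Subcase 2.2. Mark the end if it has at most two edges, and use Lemma~\ref{ends}.
\end{itemize}
Only $zy$ can now be a conflict. If $y$ exists, it is unmarked and all edges of $K^+$ at $y$ are separated. By \eqref{y} and Lemma~\ref{key}(d), we have $s(y)>w(ry)$. So a conflict on $zy$ forces $w(rz)=\delta$ and $w(ry)=0$. In that event, reset
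\[
w(rz)=0,\qquad w(ry)=w(zy)=\delta.
\]
This increases $s(y)$ by $2\delta$ and changes no other sum. The edges of $K^+$ at $y$ remain separated, and $zy$ is no longer a conflict.

\medskip
Every case yields a proper weighting of $G$. This contradiction proves Theorem~\ref{main}.\qed

\section{Concluding Remarks}

Theorem~\ref{main} shows that the 1-2-3 theorem depends neither on the three particular weights nor on the absence of vertex weights. It does not settle the list conjectures of \cite{BGN,WZ}. Our proof needs one notion of parity that splits every edge list, and Lemma~\ref{total} needs the two weights of equal parity to differ by the same amount on every edge. Arbitrary lists have neither property.

\medskip
\noindent\textbf{Future work.} The following question keeps the first property and drops the second.

\begin{pb}
Suppose that each edge of a nice graph has a list of three integers, not all of the same parity. Is there always a proper weighting from these lists?
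\end{pb}

The proof of Lemma~\ref{sweep} uses maximum weight independent sets. It would also be interesting to know whether, for rational data, the weighting in Theorem~\ref{main} can be found in polynomial time.

\end{document}
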